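\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools,dsfont,fullpage,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\comp}{\mathsf{c}}
\newcommand{\ceq}{\coloneqq}
\newcommand{\Zin}{Z_{\mathrm{in}}}
\newcommand{\Zout}{Z_{\mathrm{out}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
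\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Minimax Uniform Convergence of Adversarially Trained Classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adversarial training is carried out on finitely many noisy examples, and if all classifiers are allowed then the adversary is its only source of regularity. We determine how many examples are needed for the outcome to be uniformly close to the Bayes classifier. Consider Euclidean attacks of size $\e$ in $\R^d$, positive Lipschitz densities, and a non-degenerate $C^{1,1}$ Bayes boundary. We prove that, once $n\e^d$ exceeds a power of $\log n$, with high probability every minimizer of the empirical adversarial risk is within local Hausdorff distance $C\e+C(\log n/(n\e^{(d-1)/2}))^{1/3}$ of the Bayes classifier. Accuracy $O(\e)$ is therefore reached with $\e^{-\max\{d,(d+5)/2\}}$ samples, up to logarithms, and this exponent is sharp. With a suitable budget, adversarial training attains the minimax rate up to a constant for $d=2,3,4$ and up to logarithms for $d=5$. For $d\ge6$ no small budget attains it. The proof combines an improvement of flatness with a transformation that bends the sample and preserves its law.
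\end{abstract}

\section{Introduction}

Classifiers that predict well on clean data can often be fooled by very small changes to their inputs \cite{GSS}, \cite{Sz}. The standard defense is adversarial training \cite{Madry}, in which an example counts as correct only if all of its small perturbations are classified correctly. Given examples $(x_j,y_j)\in\R^d\times\{0,1\}$ and a budget $\e>0$, one solves
\begin{equation}\label{ATP}
\min_A J_{n,\e}(A),\qquad J_{n,\e}(A)\ceq\frac1n\sum_{j=1}^n\ \sup_{\tilde x\in B(x_j,\e)}|\mathds 1_A(\tilde x)-y_j|,
\end{equation}
where $A\subset\R^d$ is the set of points that receive the label $1$.

The geometry of this problem has mostly been studied with infinitely much data. In that setting the adversary acts as a nonlocal perimeter penalty \cite{BGM}, \cite{BS}. Morris and Murray \cite{MM} proved that minimizers approach the Bayes classifier in the Hausdorff distance as $\e\to0$. They conjectured the rate $O(\e)$, which was recently established by Morris, Murray and Stinson \cite{MMS}.

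For a finite sample the limit $\e\to0$ behaves differently. There is no hypothesis class in \eqref{ATP} to prevent overfitting, and when $\e$ is too small the minimizers memorize every noisy label. The purpose of this paper is to find how small $\e$ can be taken, and how the resulting accuracy compares with the best that any method can achieve. We find that in low dimensions the adversary alone is a statistically optimal regularizer, and that the critical dimension for this is five.

\subsection{Setup}

Let $d\ge2$. Balls $B(x,r)$ are open and Euclidean, $B_r\ceq B(0,r)$, and $|E|$ is the Lebesgue measure of $E$. The dilation and erosion of a set are
\[
E^r\ceq\{x:\dist(x,E)<r\},\qquad E^{-r}\ceq\{x:B(x,r)\subset E\}.
\]
We put $m\ceq d-1$, write $x=(x',x_d)\in\R^m\times\R$, and let $B'_r$ be the centered ball in $\R^m$. A density and the corresponding measure share the same symbol.

The examples in \eqref{ATP} are drawn independently from a probability measure $\mu$ on $\R^d\times\{0,1\}$, and the minimum is over all Borel sets. Our results are local. We impose conditions on $\mu$ in $\Omega\ceq B_2$ and draw conclusions in $B_1$. Outside $\Omega$ the distribution is arbitrary.

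\begin{assumption}\label{ass}
Let $\gamma\in(1,2]$ and $\Lambda\ge1$. The measures $\mu(\cdot\times\{i\})$ have densities $\rho_i$ in $\Omega$, and there is an open set $A_0\subset\R^d$, with boundary $\Sigma\ne\emptyset$ and signed distance $s\ceq\dist(\cdot,A_0)-\dist(\cdot,A_0^\comp)$, such that:
\begin{enumerate}
\item[(i)] $\Lambda^{-1}\le\rho_i\le\Lambda$ and $\Lip\rho_i\le\Lambda$ in $\Omega$;
\item[(ii)] $g\ceq\rho_0-\rho_1$ has the same sign as $s$, and $|g|\ge|s|/\Lambda$, in $\Omega$;
\item[(iii)] for each $z\in\Sigma\cap\Omega$ there is a unit vector $\nu_z$ with $|s(x)-\nu_z\cdot(x-z)|\le\Lambda|x-z|^\gamma$ for $x\in\Omega$.
\end{enumerate}
We denote the class of these distributions by $\cM(\gamma,\Lambda)$.
\end{assumption}

By (ii), $A_0$ is the Bayes classifier in $\Omega$. This condition is a quantitative form of the non-degeneracy $\nabla g\neq0$ on $\{g=0\}$ used in \cite{MM}. Condition (iii) holds for domains of class $C^{1,\gamma-1}$, because within distance $r$ of $z$ the boundary is a graph of height $O(r^\gamma)$ over its tangent plane.

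We measure the error of a classifier by its deepest disagreement with $A_0$,
\[
\Err(A)\ceq\sup\{\dist(x,\Sigma):x\in(A\triangle A_0)\cap B_1\},\qquad\sup\emptyset\ceq0 .
\]
If $\Err(A)<r$, then $A_0^{-r}\cap B_1\subset A\cap B_1\subset A_0^r$, with no exceptional null sets. For small $r$, condition (iii) then bounds by $2r$ the Hausdorff distance, localized to $B_{1/2}$, between the two sets, between their complements, and between their boundaries.

\begin{remark}[Previous work for the population problem]
Existence of minimizers and the nonlocal perimeter formulation are in \cite{BGM}, and $L^1$ convergence as $\e\to0$ is in \cite{BS}. A displacement of order $\e$ was derived formally in \cite{GM}. The first Hausdorff rate was $O(\e^{1/(d+2)})$ \cite{MM}. It was improved in \cite{MMS} to $O(\sqrt\e)$ for Lipschitz boundaries and $O(\e)$ for $C^{1,1}$ boundaries, with analogous results for every norm.
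\end{remark}

\begin{remark}[Previous work for finite samples]\label{rem:prev}
The closest result is the empirical theorem of \cite{MMS}. It gives accuracy $O(\e)$ when $n\gtrsim\e^{-(2+\kappa)d}$ for some $\kappa>0$, which corresponds to a rate of almost $n^{-1/(2d)}$. The authors suggest on heuristic grounds that $n\gtrsim\e^{-d}\log(1/\e)$ should suffice. Their theorem allows any norm, and it concerns a variant of \eqref{ATP} in which the classifier and the adversary are both confined to the sample points. We treat the Euclidean norm and let the adversary use the whole ball, as in \cite{Madry}.

Problem \eqref{ATP} is a minimum vertex cover problem for the bipartite graph that joins oppositely labeled examples at distance less than $2\e$, so it can be solved in polynomial time. This is the adversarial pruning of \cite{YRWC}, whose consistency at a fixed budget is studied in \cite{BC}. Minimax rates for the adversarial risk, attained by local polynomial plug-in rules, are found in \cite{ZPY}. The minimax theory for estimating smooth level sets and decision boundaries goes back to \cite{MT}, \cite{Ts}, where the estimators have the smoothness built into them.
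\end{remark}

\subsection{Informal Main Results and Discussion}

The first result, stated precisely in Theorem~\ref{thm:main}, is a uniform bound on all minimizers.

\begin{theorem*}[Informal]
Let $\mu\in\cM(\gamma,\Lambda)$. If $\e$ is small and $n\e^d$ exceeds a power of $\log n$, then with high probability every minimizer $A$ of \eqref{ATP} satisfies
\[
\Err(A)\lesssim\e^{\gamma/2}+\Big(\frac{\log n}{n\,\e^{(d-1)/2}}\Big)^{1/3}.
\]
\end{theorem*}

These are the bias and the fluctuation that one would expect from fitting a hyperplane to $\Sigma$ in windows of width $\sqrt\e$, although \eqref{ATP} involves neither windows nor hyperplanes. The second result, Theorems~\ref{thm:minimax} and~\ref{thm:lower}, gives the matching obstructions.

\begin{theorem*}[Informal]
No method has error of smaller order than $(\log n/n)^{\gamma/(3\gamma+d-1)}$ uniformly on $\cM(\gamma,\Lambda)$. Even for a flat Bayes boundary, minimizers of \eqref{ATP} have error of order one when $n\e^d\ll\log n$. For $d\ge4$ there is such a distribution on which their error is $\gtrsim\e$ for every small budget.
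\end{theorem*}

For $C^{1,1}$ boundaries we obtain the following orders of magnitude, where a star means ``up to powers of a logarithm''.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Dimension & Samples for error $O(\e)$ & Error with the best small budget & Minimax optimal?\\
\hline
$d=2,3,4$ & $\e^{-(d+5)/2}\log(1/\e)$ & $(\log n/n)^{2/(d+5)}$ & yes\\
$d=5$ & $\e^{-5}$ $(*)$ & $n^{-1/5}$ $(*)$ & yes $(*)$\\
$d\ge6$ & $\e^{-d}$ $(*)$ & $n^{-1/d}$ $(*)$ & no\\
\hline
\end{tabular}
\end{center}
Thus the sample size suggested in \cite{MMS} is correct for \eqref{ATP}, up to logarithms, when $d\ge5$. When $d\le4$ it is too small for any method.

Here is a heuristic explanation of the number five. A bump of height $t$ and width $\ell$ in the decision boundary costs about $\e t^2\ell^{d-3}$ in perimeter and $t^2\ell^{d-1}$ in standard risk. It can gain about $(t\ell^{d-1}/n)^{1/2}$ by fitting noise. For $\ell\le\sqrt\e$ the balance is $t^3\approx\ell^{5-d}/(n\e^2)$, so wide bumps dominate exactly when $d<5$. The same computation predicts the roughness of interfaces in the random-field Ising model \cite{GrMa}.

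The difficulty is that minimizers also fit the noise on scales below $\e$. In higher dimensions the risk saved in this way is expected to far exceed the cost $\e^2$ of moving the whole boundary by $\e$. We therefore need a competitor that keeps these savings, and we obtain it by moving the data along with the classifier. A deformation of the sample, followed by random deletions and insertions, produces a new sample with the same law. The two optimal values are then close by concentration, which limits how much the deformation can improve the population risk of a minimizer.

This use of invariance and concentration, applied scale by scale, is taken from work of Dembin, Elboim, Hadas and Peled on minimal surfaces in random environments \cite{DEHP}; see also \cite{DEP}, \cite{OPW}. Those surfaces are graphs by definition and have a quadratic energy, and the deformation is a shear. Neither property is available in \eqref{ATP}, and a shear would create too many new conflicts between oppositely labeled examples. We first prove that minimizers are close to Lipschitz graphs at a resolution finer than $\e$ (Sections~\ref{sec:exchange} and~\ref{sec:flat}). We then replace the shear by the Kirchhoff--Love bending of a thin plate, corrected so that it creates no conflicts among the robustly classified examples (Section~\ref{sec:conv}). The lower bounds are proved in Section~\ref{sec:opt}.

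\section{Exchange Inequality for Samples}\label{sec:exchange}

Fix $\mu\in\cM(\gamma,\Lambda)$. Positive constants $C,c$, and those implicit in $O(\cdot)$, depend only on $d,\gamma,\Lambda$. We start with three reductions.

First, we dilate space so that the budget becomes $1/2$. Set
\[
L\ceq(2\e)^{-1/2},\qquad N\ceq n(2\e)^d=nL^{-2d},\qquad H_*\ceq L^{2-\gamma}+\Big(\frac{L^{4-m}\log n}{N}\Big)^{1/3}\ge1 .
\]
In the proofs $\Omega=B_{2L^2}$, the symbol $\rho_i(x)$ stands for $\rho_i(x/L^2)$, and $\Sigma$ and $s$ refer to the dilated Bayes classifier. Assumption~\ref{ass} becomes $\Lambda^{-1}\le\rho_i\le\Lambda$ together with
\begin{equation}\label{scaled}
\Lip\rho_i\le\frac\Lambda{L^2},\qquad|g|\ge\frac{|s|}{\Lambda L^2},\qquad|s(x)-\nu_z\cdot(x-z)|\le\Lambda L^{2-\gamma}\Big(\frac{|x-z|}L\Big)^\gamma .
\end{equation}
In these units the goal is an error of at most $CH_*$ in $B_{L^2}$.

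Second, we let the sample size be Poisson with mean $n$. The examples with label $i$ then form independent Poisson processes $\omega_i$, viewed as counting measures, with intensity $N\rho_i$ in $\Omega$. An event is called \emph{likely} if its complement has probability $O(n^{-10})$. The sample size equals $n$ with probability at least $1/(3\sqrt n)$, so returning to exactly $n$ examples multiplies failure probabilities by at most $3\sqrt n$.

Third, we describe a classifier by the two regions in which it is robust.

\begin{definition}
A pair $(P,Q)$ of Borel sets is \emph{separated} if $|p-q|\ge1$ for all $p\in P$ and $q\in Q$. Its \emph{score} is $\omega_1(P)+\omega_0(Q)$. The largest score of a separated pair is denoted $V(\omega)$, and a separated pair with this score is \emph{optimal}. A pair is \emph{saturated} if $Q=(P^1)^\comp$ and $P=(Q^1)^\comp$.
\end{definition}

For any classifier $A$, the pair $(A^{-1/2},(A^\comp)^{-1/2})$ is separated, and its score is the number of examples with zero loss. Conversely, if $(P,Q)$ is separated, then the classifier $P^{1/2}$ has zero loss on all examples counted in the score. Hence minimizers of \eqref{ATP} exist and give optimal pairs. Any separated pair can be enlarged to a saturated one by replacing first $Q$ with $(P^1)^\comp$ and then $P$ with $(Q^1)^\comp$. The two labels play symmetric roles, and we will often argue for only one of them.

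Until the end of the proof of Theorem~\ref{thm:main} we assume that $n\ge3$, that $L$ is sufficiently large, and that
\begin{equation}\label{standing}
N\ge(\log n)^k,\qquad k\ceq1000\,d(d+1).
\end{equation}
In particular $L^{2d}\le n$. We use the small parameters
\begin{equation}\label{params}
\eta\ceq(\log L)^{-4},\qquad\alpha\ceq\frac1{10(d+1)},\qquad\delta\ceq\eta^{2/\alpha},\qquad\tau\ceq\frac{\delta^{12}}{\log n}.
\end{equation}
Any fixed negative power of $L$ is eventually smaller than any fixed power of $\delta$. Together with \eqref{standing} and $\gamma>1$, this gives $H_*\le\delta^5L$.

\begin{lemma}\label{lem:transport}
The following event is likely. For $i=0,1$ there are a constant multiple $\tilde\rho_i$ of $\rho_i$ with $|\tilde\rho_i/\rho_i-1|\le L^{-2}$, and a Borel map $\pi_i$ from $\Omega$ to the points of $\omega_i$ in $\Omega$, such that
\[
|\pi_i(x)-x|\le\tau\ \text{ for all }x\in\Omega,\qquad\omega_i(E)=N\tilde\rho_i(\pi_i^{-1}E)\ \text{ for all }E\subset\Omega .
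\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conc}, it is likely that $n_i\ceq\omega_i(\Omega)$ differs from its mean, which lies in $[cn,n]$, by a relative error of at most $C\sqrt{\log n/n}$. This is at most $L^{-2}$ because $nL^{-4}\ge N$. Given $n_i$, the points are independent with density proportional to $\rho_i$.

We now use \cite[Theorem 1.1]{GS}. For $n_i$ independent points drawn from a density on a fixed ball that is bounded above and away from zero, it provides, outside an event of probability $O(n_i^{-10})$, a map that pushes the density to the empirical measure and moves almost every point by at most $C(\log n_i)^{3/4}n_i^{-1/d}$. The constants depend only on the ball and the density bounds. After dilation the displacement is at most $C(\log n)^{3/4}N^{-1/d}\le\tau$. Since the sample is finite, a modification on a null set makes the bound hold everywhere.
\end{proof}

For the rest of this section and throughout the next, we work on this event and fix a saturated optimal pair $(P,Q)$. These arguments are deterministic. Write $d_P\ceq\dist(\cdot,P)$. Like the energy exchange inequality of \cite{MM}, our basic comparison records the effect of deleting part of a minimizer.

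\begin{proposition}[Exchange Inequality]\label{prop:exchange}
Let $F\subset P\cap\Omega$ and $U\subset P^{1-\tau}\cap\Omega$ be Borel sets with $\dist(U,P\setminus F)\ge1+\tau$. Then $N\tilde\rho_0(U)\le\omega_1(F)$, and $\omega_1(F)\ge1$ if $U\ne\emptyset$. In particular, for every Borel set $S$ with $S^2\subset\Omega$,
\begin{equation}\label{exchange}
\tilde\rho_0\big(S\cap\{d_P<1-\tau\}\big)\le\tilde\rho_1\big(S^{1+2\tau}\cap\{d_P\le\tau\}\big).
\end{equation}
\end{proposition}

\begin{proof}
The set $E\ceq P^1\setminus(P\setminus F)^1$ is disjoint from $Q$, and $(P\setminus F,Q\cup E)$ is separated. Optimality gives $\omega_0(E)\le\omega_1(F)$. The first two claims follow because $\pi_0(U)\subset E$. For \eqref{exchange}, take $F=P\cap S^{1+\tau}$ and $U=S\cap P^{1-\tau}$.
\end{proof}

Iterating this inequality gives a maximum principle with a small tolerance.

\begin{lemma}\label{lem:slide}
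Let $\beta\in(0,1]$ and $K_\beta\ceq\lceil4\beta^{-1}\log n\rceil$. Let $P\supset F_0\supset\dots\supset F_{K_\beta}$ be Borel sets with $F_0^2\subset\Omega$. Suppose that for each $j\ge1$ there is an injective $C^1$ map $\Phi_j$ on $F_j^{2\tau}$ that satisfies, at every point $x$ of this set,
\[
|\Phi_j(x)-x|\le1-3\tau,\quad\dist(\Phi_j(x),P\setminus F_{j-1})\ge1+\tau,\quad\tilde\rho_0(\Phi_j(x))\det D\Phi_j(x)\ge(1+\beta)\tilde\rho_1(x).
\]
Then $F_{K_\beta}=\emptyset$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:exchange} with $F=F_{j-1}$ and $U=\Phi_j(F_j\cup\pi_1^{-1}F_j)$. A change of variables gives $\omega_1(F_{j-1})\ge(1+\beta)\omega_1(F_j)$, and we also have $\omega_1(F_{j-1})\ge1$ if $F_j\ne\emptyset$. If $F_{K_\beta}$ were nonempty, we would get $\omega_1(F_0)\ge(1+\beta)^{K_\beta-1}>2n\ge\omega_1(\Omega)$.
\end{proof}

The first application is a coarse localization. The contraction of a ball used here is the competitor introduced in \cite{MMS}.

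\begin{lemma}\label{lem:coarse}
In $B_{3L^2/2}$ we have $P\subset\{s<\delta^5L\}$ and $Q\subset\{s>-\delta^5L\}$.
\end{lemma}

\begin{proof}
Put $t\ceq\delta^5L$ and $R\ceq\delta^{-6}L$, and let $x_0\in B_{3L^2/2}$ satisfy $s(x_0)\ge t$. There is a point $y$ with $|x_0-y|\le R-t/2$ such that $s\ge t/4$ on $B(y,R)$. Indeed, if $s(x_0)\ge2R$ we take $y=x_0$. Otherwise we let $z\in\Sigma$ be nearest to $x_0$ and take $y=x_0+(R-t/2)\nu_z$, noting that the error in the last inequality of \eqref{scaled} is at most $t/8$ on $B(z,4R)$.

Let $\beta\ceq\delta^6/L$, so that $6\tau K_\beta\le t/4$. Set
\[
R_j\ceq R-6j\tau,\qquad F_j\ceq P\cap B(y,R_j),\qquad\Phi_j(x)\ceq x-\frac{1-3\tau}{R_j+2\tau}(x-y).
\]
On $B(y,R_j+2\tau)$, the map $\Phi_j$ moves points by at most $1-3\tau$ and takes values in $B(y,R_{j-1}-1-\tau)$. Its Jacobian is at least $1-2d\delta^6/L$, while $\tilde\rho_0(\Phi_j(x))/\tilde\rho_1(x)\ge1+c\delta^5/L$ by \eqref{scaled}. Lemma~\ref{lem:slide} shows that $P$ misses $B(y,R-t/4)$, which contains $x_0$.
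\end{proof}

We will also need a density estimate of the usual kind; compare \cite{CDNV}.

\begin{lemma}\label{lem:density}
If $p\in P\cap B_{3L^2/2}$ and $|s(p)|\le L$, then $|P^{1/3}\cap B(p,t)|\ge ct^d$ for $0<t\le\delta L$. The same holds for $Q$.
\end{lemma}

\begin{proof}
Let $v(t)\ceq|P^{1/3}\cap B(p,t)|$. The claim is trivial for $t\le1/3$. Since $|\tilde\rho_0-\tilde\rho_1|\le C/L$ on $B(p,L)$, inequality \eqref{exchange} with $S=B(p,t+1)$ yields
\[
|(P^{2/3}\setminus P^{1/3})\cap B(p,t+1)|\le C\big(v(t+3)-v(t)\big)+CL^{-1}v(t).
\]
Apply the $W^{1,1}$ Sobolev inequality to the product of a Lipschitz cutoff between $P^{1/3}$ and $P^{2/3}$ and a Lipschitz cutoff between $B(p,t)$ and $B(p,t+1)$. It shows that $v(t)^{1-1/d}$ obeys the same bound. The last term is at most $C\delta v(t)^{1-1/d}$ and can be absorbed. Thus $v(t+3)\ge v(t)+cv(t)^{1-1/d}$. For $t\ge1/3$ we have $v(t)\ge c$, so $v(t+3)^{1/d}\ge v(t)^{1/d}+c$, and the claim follows by iteration.
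\end{proof}

\section{Flatness of Minimizers}\label{sec:flat}

We now show that the gap between $P$ and $Q$ is a single layer, nearly parallel to $\Sigma$, whose thickness is close to $1$. The argument is an improvement of flatness in the tradition of De Giorgi (see \cite{Maggi}), carried out with barriers as in \cite{Savin}. Note that every $y\in\partial P$ satisfies $y\in P$ and $\dist(y,Q)=1$.

\begin{definition}
Let $y\in\partial P$ and let $\nu$ be a unit vector. The pair is \emph{flat at $(y,\nu,\ell)$} if, within $B(y,\ell)$,
\[
P\subset\{x:\nu\cdot(x-y)\le\delta\ell\},\qquad Q\subset\{x:\nu\cdot(x-y)\ge1-\delta\ell\}.
\]
\end{definition}

\begin{lemma}\label{lem:improve}
There is a constant $\vartheta\in(0,1/8]$ with the following property. Let $y\in\partial P\cap B_{7L^2/5}$ and $\delta^{\alpha-1}\le\ell\le\delta^3L$. If the pair is flat at $(y,\nu,\ell)$, then it is flat at $(y,\tilde\nu,\vartheta\ell)$ for some $\tilde\nu$ with $|\tilde\nu-\nu|\le C\delta$.
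\end{lemma}

\begin{proof}
Use coordinates with $y=0$ and $\nu=e_d$. Put $H\ceq\delta\ell\ge\delta^\alpha$ and $\cC\ceq B'_{\ell/2}\times(-\ell/2,\ell/2)$. Flatness and saturation give, within $\cC$,
\begin{equation}\label{trap}
\{x_d\le-H\}\subset P\subset\{x_d\le H\},\qquad\{x_d\ge1+H\}\subset Q\subset\{x_d\ge1-H\}.
\end{equation}
By Lemma~\ref{lem:coarse} we have $|s|\le L$ on $B(y,\ell)$. Hence Lemma~\ref{lem:density} applies in this ball, and both densities $\tilde\rho_i$ are equal there to $\rho_0(y)(1+O(1/L))$.

\emph{Step 1: the tilt is small on average.} Let $u\ceq\min\{\max\{d_P,\tau\},1-\tau\}$. Almost everywhere, $|\nabla u|$ is the indicator function of $\{\tau<d_P<1-\tau\}$. Apply \eqref{exchange} with $S=B'_{\ell/2}\times(-H,1+H)$. By \eqref{trap}, the part of $S^{1+2\tau}\setminus S$ where $d_P\le\tau$ is contained in a slab of thickness $1+2\tau$ under $S$ and a lateral strip of volume $C(H+1)\ell^{m-1}$. Replacing the densities by a constant costs no more than the strip, since $\ell\le L$. Therefore
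\[
\int_\cC|\nabla u|\le(1+2\tau)|B'_{\ell/2}|+C\delta^{1-\alpha}\ell^m,\qquad\text{while}\qquad\int_\cC\partial_du=(1-2\tau)|B'_{\ell/2}|.
\]
The function $\mathfrak e\ceq\big|\nabla u-|\nabla u|e_d\big|$ satisfies $\mathfrak e^2=2(|\nabla u|-\partial_du)$ and vanishes where $\nabla u=0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{tilt}
\int_\cC\mathfrak e\le C\delta^{(1-\alpha)/2}\ell^m\le C\delta^{2/5}\ell^m .
\end{equation}

\emph{Step 2: the upper and lower envelopes are close on average.} Let $r\ceq\delta^{-3\alpha}H$, so that $1+H\ll r\ll\ell$. For $\xi\in B'_{\ell/3}$ define
\[
h^+(\xi)\ceq\sup\{p_d:p\in P\cap\cC,\ |p'-\xi|<r\},\qquad h^-(\xi)\ceq\inf\{q_d-1:q\in Q\cap\cC,\ |q'-\xi|<r\}.
\]
These functions are semicontinuous and take values in $[-H,H]$. We claim that
\begin{equation}\label{osc}
h^+(\xi)-h^-(\xi)\le CrI(\xi)^{1/(d+1)}+8\tau,\qquad I(\xi)\ceq r^{-m}\int_{\cC\cap\{|x'-\xi|<2r\}}\mathfrak e .
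\end{equation}
Take $p,q$ as in the two definitions, and suppose that $t\ceq p_d+1-q_d>8\tau$. Note that $t\le2H\le r$. For any vector $v$ we have $\nabla u\cdot v\le(v_d)_++|v|\mathfrak e$. Integrating along segments, we find
\begin{equation}\label{segments}
\int_{B(p,t/4)\cap B(q-v,t/4)}\big(u(x+v)-u(x)-(v_d)_+\big)_+\,dx\le Cr^dI(\xi),
\end{equation}
since $|v|\le4r$ whenever the domain of integration is nonempty.

If $t\le2$, take $v=q-p$ and $t_1\ceq\min\{t,1\}$, so that $(v_d)_+=1-t_1$. Since $u(q)-u(p)=1-2\tau$ and $u$ is $1$-Lipschitz, the integrand is at least $t_1/2$ on $B(p,t_1/8)$. Hence $t^{d+1}\le Cr^dI(\xi)$.

If $t>2$, the integrand is at least $1/3$ whenever $x\in P^{1/3}\cap B(p,t/4)$ and $x+v\in Q^{1/3}\cap B(q,t/4)$, because then $v_d\le1-t/2\le0$. Integrating \eqref{segments} over $v\in B(q-p,t/2)$ and using Lemma~\ref{lem:density} gives $t^{2d}\le Ct^dr^dI(\xi)$.

In both cases $t^{d+1}\le Cr^{d+1}I(\xi)$, which proves \eqref{osc}. By \eqref{tilt} and Jensen's inequality, the mean of $(h^+-h^-)_+$ over $B'_{\ell/3}$ is at most $Cr\delta^{4\alpha}+8\tau\le C\delta^\alpha H$. Choose $R\in(\ell/4,\ell/3)$ for which its mean over $\partial B'_R$ is also at most $C\delta^\alpha H$, and let $w^\pm$ be the Poisson integrals of $h^\pm$ in $B'_R$. (For $m=1$ these are affine interpolations.) Then
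\begin{equation}\label{harm}
|w^\pm|\le H\ \text{ in }B'_R,\qquad w^+-w^-\le C\delta^\alpha H\ \text{ in }B'_{R/2}.
\end{equation}

\emph{Step 3: a barrier.} Put
\[
r_0\ceq\delta^\alpha r=\delta^{-2\alpha}H\ge\delta^{-\alpha},\qquad\zeta(\xi)\ceq\frac{R^2-|\xi|^2}R,\qquad D\ceq\{\zeta>r_0\}.
\]
On $B'_R$, the function $\zeta$ lies between the distance to $\partial B'_R$ and twice that distance. Suppose that $p\in P\cap\cC$ and $r_0<\zeta(p')\le2r_0$. We have $h^+\ge p_d$ on the part of $\partial B'_R$ within distance $r$ of $p'$. Seen from $p'$, the rest of the sphere has harmonic measure at most $Cr_0/r$. Hence $w^+(p')\ge p_d-C_1\delta^\alpha H$ for a constant $C_1$. Define
\[
b\ceq w^++\delta^\alpha H\Big(C_1+1-\frac{r_0}\zeta\Big)\ \text{ on }D,\qquad f(x)\ceq x_d-b(x'),
\]
\[
F_j\ceq\{p\in P\cap\cC:p'\in D,\ f(p)>12j\tau\}.
\]
Every $p\in F_0$ satisfies $\zeta(p')>2r_0$ and $|p_d|\le H$, so $F_0^5\subset\cC\cap(D\times\R)$.

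Interior estimates for $w^+$, and the inequality $\Delta(1/\zeta)=(8|\xi|^2/R^2+2m\zeta/R)\zeta^{-3}\ge2\zeta^{-3}$, show that in $D$
\[
|\nabla b|\le\frac{CH}\zeta\le C\delta^{2\alpha},\qquad|D^2b|\le\frac{CH}{\zeta^2}\le C\delta^{3\alpha},\qquad-\Delta b\ge2\delta^\alpha\frac{Hr_0}{\zeta^3}.
\]
Let $\mathbf n\ceq\nabla f/|\nabla f|$ and $\Phi(x)\ceq x+(1-3\tau)\mathbf n(x)$. This map is injective on the convex set $D\times\R$, since $\mathbf n$ has a small Lipschitz constant. Moreover,
\[
\det D\Phi=1-(1-3\tau)\Delta b+O\big(|\nabla b|^2|D^2b|+|D^2b|^2\big).
\]
The error term is at most $C(H^3+H^2)\zeta^{-4}\le C\delta^{3\alpha}Hr_0\zeta^{-3}$. Hence
\[
\det D\Phi\ge1+\delta^\alpha Hr_0\zeta^{-3}\ge1+\delta^{2-\alpha}/\ell .
\]
Since $1/L\le\delta^3/\ell$, the Jacobian condition of Lemma~\ref{lem:slide} holds with $\beta\ceq\delta^2/\ell$.

To check the distance condition, let $x\in F_j^{2\tau}$. Because $|\nabla f|\ge1\ge|D^2f|$, Taylor's formula gives $f\ge f(x)$ on $B(x+\mathbf n(x),1)$. The ball $B(\Phi(x),1+\tau)$ lies within distance $4\tau$ of this ball, and $f$ is $2$-Lipschitz. Thus $f\ge f(x)-8\tau>12(j-1)\tau$ on $B(\Phi(x),1+\tau)$, so every point of $P$ in that ball belongs to $F_{j-1}$.

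Lemma~\ref{lem:slide} now applies, and $12\tau K_\beta\le\delta^\alpha H$. We repeat this step with the labels exchanged and $x_d$ replaced by $1-x_d$. The conclusion is that, within $\cC\cap(B'_{R/2}\times\R)$,
\begin{equation}\label{harmtrap}
P\subset\{x_d\le w^+(x')+C\delta^\alpha H\},\qquad Q\subset\{x_d\ge1+w^-(x')-C\delta^\alpha H\}.
\end{equation}

\emph{Step 4: the new plane.} Let $\tilde\nu$ be the upward unit normal to the graph of $w^+$ over the origin, and let $\tilde f$ be the signed distance to the tangent plane there, so that $\nabla\tilde f=\tilde\nu$. We have $|\nabla w^+(0)|\le C\delta$, and $|D^2w^+|\le CH\ell^{-2}$ on $B'_{R/2}$. Thus $|\tilde\nu-e_d|\le C\delta$. By \eqref{harm} and \eqref{harmtrap}, within $B(y,\vartheta\ell)$,
\[
P\subset\{\tilde f\le H'\},\qquad Q\subset\{\tilde f\ge1-H'\},\qquad H'\ceq C(\vartheta^2+\delta^\alpha)H .
\]
Here we absorbed an error $O(\delta^2)=O(\delta^\alpha H)$ that comes from normalizing $\tilde\nu$. Since $y\in P$ and $\dist(y,Q)=1<\vartheta\ell$, it follows that $|\tilde f(y)|\le H'$. Choosing $\vartheta$ small and then $L$ large gives $2H'\le\delta\vartheta\ell$, which is the required flatness.
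\end{proof}

\begin{definition}
A pair is an \emph{$\eta$-graph} in a cylinder, with \emph{height} $h$, if $h:\R^m\to\R$ is $\eta$-Lipschitz and, within the cylinder,
\begin{align*}
\{x_d\le h(x')-\tfrac12-\eta\}&\subset P\subset\{x_d\le h(x')-\tfrac12+\eta\},\\
\{x_d\ge h(x')+\tfrac12+\eta\}&\subset Q\subset\{x_d\ge h(x')+\tfrac12-\eta\}.
\end{align*}
\end{definition}

\begin{proposition}\label{prop:graph}
Let $z\in\Sigma\cap B_{4L^2/3}$, and use coordinates with $z=0$ and $\nu_z=e_d$. Then $(P,Q)$ is an $\eta$-graph in $\cC_z\ceq B'_{L/2}\times(-L/2,L/2)$, with $|h|\le3\delta^5L$ on $B'_{L/2}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coarse} and \eqref{scaled}, within $B(z,3L)$,
\begin{equation}\label{coarseflat}
P\subset\{x_d\le2\delta^5L\},\qquad Q\subset\{x_d\ge-2\delta^5L\}.
\end{equation}
Let $\cC\ceq B'_L\times(-L,L)$. By saturation, every vertical segment crossing $\cC$ meets $\partial P$. Each $y\in\partial P\cap\cC$ has $|y_d|\le2\delta^5L+1$, so the pair is flat at $(y,e_d,\delta^3L)$. Iterate Lemma~\ref{lem:improve} until the radius falls below $\delta^{\alpha-1}$. This takes $O(\log L)$ steps, so all the normals obtained are within $C\delta\log L$ of $e_d$. We claim that for $x\in\cC$,
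\begin{equation}\label{cone}
x\in P\implies x_d-y_d\le\eta^2(|x-y|+1),\qquad x\in Q\implies x_d-y_d\ge1-\eta^2(|x-y|+1).
\end{equation}
If $|x-y|\ge\delta^3L$, this follows from \eqref{coarseflat}. Otherwise, use flatness at the smallest of the radii $\ell$ that exceeds $|x-y|$. For this radius $\delta\ell\le\max\{\delta|x-y|/\vartheta,\delta^\alpha\}$, and $\delta^\alpha=\eta^2$.

In particular, any two points $x,y\in\partial P\cap\cC$ satisfy $|x_d-y_d|\le2\eta^2(|x'-y'|+1)$. The function
\[
h(\xi)\ceq\tfrac12+\inf\{y_d+2\eta^2|y'-\xi|:y\in\partial P\cap\cC\}
\]
is $2\eta^2$-Lipschitz, and $|h(y')-\frac12-y_d|\le2\eta^2$ for $y\in\partial P\cap\cC$. Applying \eqref{cone} with $y$ on the same vertical line as $x$, we obtain $P\subset\{x_d\le h-\frac12+4\eta^2\}$ and $Q\subset\{x_d\ge h+\frac12-4\eta^2\}$ within $\cC$. The other two inclusions follow in $\cC_z$ by saturation, since $6\eta^2<\eta$.
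\end{proof}

\section{Uniform Convergence for the Empirical Training Problem}\label{sec:conv}

So far randomness has entered only through Lemma~\ref{lem:transport}. We now use the law of the sample directly. The first lemma limits the population score that an optimal pair can gain from a prescribed deformation that keeps it separated.

\begin{lemma}\label{lem:resample}
Fix a Borel set $Z\subset\Omega$ with $N|Z|\ge\log n$, a bi-Lipschitz bijection $T$ of $\R^d$ that is the identity outside $Z$, and a Borel function $\theta:Z\to[0,1]$ such that
\[
\rho_i^T\ceq(\rho_i\circ T)\,|\det DT|\ge(1-\theta)\rho_i\quad\text{a.e. in }Z,\qquad i=0,1 .
\]
It is likely that every optimal pair $(P,Q)$ for which $(TP,TQ)$ is separated satisfies
\begin{equation}\label{resample}
N\cG\le\int_{P\cap Z}\theta\,d(\omega_1-N\rho_1)+\int_{Q\cap Z}\theta\,d(\omega_0-N\rho_0)+C\sqrt{N|Z|\log n},
\end{equation}
where $\cG\ceq\int_{P\cap Z}(\rho_1^T-\rho_1)+\int_{Q\cap Z}(\rho_0^T-\rho_0)$.
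\end{lemma}

\begin{proof}
Delete each point $x\in Z$ of $\omega_i$ independently with probability $\theta(x)$. Then add an independent Poisson process on $Z$ with intensity $N(\rho_i^T-(1-\theta)\rho_i)$. The result $\hat\omega_i$ is Poisson with intensity $N\rho_i^T$ in $Z$. Let $\omega'$ be the image of $\hat\omega$ under $T$. Since $TZ=Z$, the samples $\omega$ and $\omega'$ coincide outside $Z$ and have the same conditional law given that part.

Adding a point changes $V$ by at most one. Apply Lemma~\ref{lem:conc} to $V(\omega)$ and to $V(\omega')$, conditionally on the sample outside $Z$. The two conditional means agree, so the Cauchy--Schwarz inequality gives
\[
\E\,e^{t(V(\omega')-V(\omega))}\le e^{Ct^2N|Z|},\qquad0\le t\le1 .
\]
By Jensen's inequality, the same bound holds for $\E e^{tY}$, where $Y\ceq\E[V(\omega')\mid\omega]-V(\omega)$. Taking $t^2=\log n/(N|Z|)$ shows that $Y\le C\sqrt{N|Z|\log n}$ is likely.

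This event depends only on $\omega$. Fix $\omega$ in it, and let $(P,Q)$ be any pair as in the statement. Testing with $(TP,TQ)$ gives $V(\omega')\ge\hat\omega_1(P)+\hat\omega_0(Q)$, whereas $V(\omega)=\omega_1(P)+\omega_0(Q)$. Averaging over the deletions and insertions, we have
\[
\E[\hat\omega_1(P)\mid\omega]-\omega_1(P)=N\int_{P\cap Z}(\rho_1^T-\rho_1)-\int_{P\cap Z}\theta\,d(\omega_1-N\rho_1),
\]
and likewise for $Q$. The sum of these two expressions is at most $Y$.
\end{proof}

We next choose the shape of the deformation. Fix a smooth, radially nonincreasing probability density $\varphi$ with compact support in $B'_1$, and write $\varphi_\ell\ceq\ell^{-m}\varphi(\cdot/\ell)$. Let $\Psi$ be the radial solution of $-\Delta\Psi=\varphi_{1/2}-\varphi$ that vanishes outside $B'_1$. It is smooth, and its radial derivative satisfies
\[
0\le-\Psi'(t)=\frac1{\mathcal H^{m-1}(\partial B'_t)}\int_{t<|\xi|<2t}\varphi\le Ct\,\varphi(te_1).
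\]
Hence $0\le\Psi\le C\varphi$ and $\int\Psi>0$. For an amplitude $a$, a width $\ell$ and a height $H$, put $\psi\ceq a\Psi(\cdot/\ell)$ and
\[
\Zin\ceq B'_{6\ell}\times(-2H,2H),\qquad Z\ceq B'_{6\ell}\times(-3H,3H),\qquad\Zout\ceq B'_{7\ell}\times(-4H,4H).
\]

The next proposition is a weak, one-sided Euler--Lagrange equation for empirical minimizers. It does not use \eqref{standing}, \eqref{params} or Lemma~\ref{lem:transport}, and $\eta$ may be any positive number that satisfies \eqref{range}.

\begin{proposition}[Bending Inequality]\label{prop:bend}
There is a constant $c_1\in(0,1)$ such that the following holds. Fix parameters with
\begin{equation}\label{range}
4\le H\le L,\qquad\sqrt\eta\,H\le a\le c_1H,\qquad\ell\ge H/\sqrt\eta,\qquad N\ell^m\ge\log n,
\end{equation}
and orthonormal coordinates in which $\Zout\subset\Omega$ and $|s(x)-x_d|\le H/2$ on $\Zout$. It is likely that every optimal pair that is an $\eta$-graph in $\Zout$, with $|h|\le H$ on $B'_{7\ell}$, satisfies
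\begin{multline}\label{bend}
\int_{\R^m}\int_{h(\xi)-\psi(\xi)}^{h(\xi)}\big[\rho_0(\xi,t+\tfrac12)-\rho_1(\xi,t-\tfrac12)\big]\,dt\,d\xi-\rho_0(0)\int_{\R^m}h\,\Delta\psi\\
\le Ca^2\ell^m(\ell^{-2}+L^{-2})\Big(1+\frac\cD\eta\Big)+C\sqrt{\frac{H\ell^m\log n}N},
\end{multline}
where $\cD\ceq(N\ell^m)^{-1}\big[(\omega_1-N\rho_1)(P\cap\Zin)+(\omega_0-N\rho_0)(Q\cap\Zin)\big]_+$.
\end{proposition}

\begin{proof}
Note that $\sqrt\eta\le c_1$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-2,2]$, and supported in $(-3,3)$. Define
\[
T(x)\ceq x+\chi(x_d/H)X(x),\qquad X(x)\ceq\big(x_d\nabla\psi(x'),\ -\psi(x')+W(x)\big),
\]
where
\[
W(x)\ceq\sigma\big(x_d+3H-H|x'|/\ell\big)_+,\qquad\sigma\ceq C_2\,\eta aH\ell^{-2}.
\]
The constant $C_2$ will depend only on $\Psi$, and $c_1$ is chosen afterwards. The terms involving $\psi$ push the layer down and rotate its vertical fibers, and $W$ stretches those fibers slightly. On $Z$ we have
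\[
|X|\le Ca,\qquad|DX|\le Ca/\ell,\qquad|X'|\le C\sqrt\eta\,a,\qquad0\le W\le C\eta a .
\]
Thus $T-\mathrm{id}$ vanishes outside $Z$ and has Lipschitz constant at most $Ca/H\le1/2$. In particular, $T$ is a bi-Lipschitz bijection.

\emph{Step 1: $(TP,TQ)$ is separated.} Let $p\in P$, $q\in Q$ and $v\ceq q-p$. We may assume that $|v|<2$ and that one of the two points lies in $Z$. Then both lie in $\Zout$, and the graph property gives $v_d\ge1-4\eta$ and $-H-2<p_d<q_d<H+2$. Hence $|x_d|<2H$ along the segment $x(t)=p+tv$, and
\[
|Tq-Tp|\ge|v|+\frac I{|v|},\qquad I\ceq v\cdot(X(q)-X(p))=\int_0^1\Big(x_d\,D^2\psi(x')[v',v']+v_d\,\frac d{dt}W(x(t))\Big)dt .
\]
The two terms $\pm v_d\nabla\psi\cdot v'$ have canceled, which is the reason for this choice of $X$. Since $v_d-H|v'|/\ell\ge3/4$, the second term of the integrand is nonnegative, and it is at least $\sigma/2$ wherever $|x'|<\ell$. The first term vanishes unless $|x'|<\ell$, and its absolute value is at most $CaH\ell^{-2}|v'|^2$, with $C$ depending only on $\Psi$.

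It follows that $I\ge-Cc_1\eta\ge-\eta$, which settles the case $|v|\ge1+\eta$. If $|v|<1+\eta$, then $|v'|^2\le(1+\eta)^2-(1-4\eta)^2\le10\eta$. For large $C_2$ the integrand is then nonnegative, and $|Tq-Tp|\ge|v|\ge1$.

\emph{Step 2: the gain.} Write $\mathfrak r\ceq a^2(\ell^{-2}+L^{-2})$, and let $G\ceq Z\setminus(P\cup Q)\subset\Zin$. Since $\int_Z(\rho_0^T-\rho_0)=0$ and $\rho_1=\rho_0-g$,
\begin{equation}\label{gain}
\cG=-\int_G(\rho_0^T-\rho_0)+\int_{P\cap Z}g-\int_{TP\cap Z}g .
\end{equation}
On $\Zin$ we have $\det DT=1+x_d\Delta\psi+O(a^2\ell^{-2})$, because $\sigma\le Ca^2\ell^{-2}$. We also have $Tx=x-\psi(x')e_d+O(\sqrt\eta\,a)$ and $\rho_0(Tx)=\rho_0(0)+O(\ell L^{-2})$. As $Ha/\ell\le\sqrt\eta\,a\le a^2$, these combine to
\[
\rho_0^T(x)-\rho_0(x)=\big[\rho_0(x-\psi(x')e_d)-\rho_0(x)\big]+\rho_0(0)\,x_d\Delta\psi(x')+O(\mathfrak r).
\]
The two main terms are $O(aL^{-2}+aH\ell^{-2})=O(\mathfrak r/\eta)$. The set $G$ differs from $Z\cap\{|x_d-h|<\frac12\}$ by a set of volume $O(\eta\ell^m)$. Therefore
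\begin{equation}\label{gapterm}
\int_G(\rho_0^T-\rho_0)=\int_{\R^m}\int_{h-\psi}^h\big[\rho_0(\xi,t-\tfrac12)-\rho_0(\xi,t+\tfrac12)\big]dt\,d\xi+\rho_0(0)\int_{\R^m}h\,\Delta\psi+O(\mathfrak r\ell^m).
\end{equation}

Next, $\Lip(h-\psi)\le C\sqrt\eta$. For $x\in\Zin$ and $y=Tx$ this gives
\[
y_d-h(y')+\psi(y')=x_d-h(x')+O(\eta a).
\]
Points of $Z\setminus\Zin$ move by at most $Cc_1H$, so they stay on their side of the graph of $h-\psi-\frac12$. Hence, within $Z$, the set $TP$ differs from $\{x_d\le h-\psi-\frac12\}$ by a set of volume $O(\eta(1+a)\ell^m)$. The same is true of $P$ and $\{x_d\le h-\frac12\}$. Every vertical segment crossing $Z$ meets $\Sigma$, so $|g|\le CHL^{-2}$ on $Z$. Since $\eta(1+a)H\le2a^2$, we obtain
\begin{equation}\label{bulkterm}
\int_{P\cap Z}g-\int_{TP\cap Z}g=\int_{\R^m}\int_{h-\psi}^hg(\xi,t-\tfrac12)\,dt\,d\xi+O(\mathfrak r\ell^m).
\end{equation}
By \eqref{gain}--\eqref{bulkterm}, the left side of \eqref{bend} equals $\cG+O(\mathfrak r\ell^m)$.

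\emph{Step 3: resampling.} On $\Zin$ we have $\rho_i^T\ge(1-\kappa)\rho_i$, where $\kappa\ceq Ca(H\ell^{-2}+L^{-2})\le\min\{1,C\mathfrak r/\eta\}$. Apply Lemma~\ref{lem:resample} with $\theta=\kappa$ on $\Zin$ and $\theta=1$ on $Z\setminus\Zin$. Note that neither $T$ nor $\theta$ depends on the sample. The region $\Zin$ contributes at most $\kappa N\ell^m\cD$ to the right side of \eqref{resample}. The parts of $P$ and $Q$ in $Z\setminus\Zin$ are its lower and upper slabs, which are deterministic sets. By Lemma~\ref{lem:conc}, it is likely that they contribute at most $C\sqrt{N|Z|\log n}$. Dividing by $N$ proves \eqref{bend}.
\end{proof}

We apply the bending inequality on a sequence of scales. Let $\lambda\in(0,1/14]$ be a small constant and $C_*\ge4\Lambda$ a large one, both to be fixed in the next proof. Given an integer $H\in[C_*H_*,\delta L]$, set
\[
\ell_j\ceq2^{-j}\lambda L,\qquad a_j\ceq\sqrt\eta\,H+\Big(\frac{H\ell_j^{4-m}\log n}N\Big)^{1/4},
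\]
and let $K$ be the first index with $\ell_K<H/\sqrt\eta$. Then $1\le K\le C\log L$. If $m<4$, the second terms of the $a_j$ form a geometric series dominated by $j=0$. If $m\ge4$, their sum over $j<K$ is at most $K(H\log n/N)^{1/4}\le H^{1/4}$ by \eqref{standing}. In both cases,
\begin{equation}\label{sum}
\sum_{j<K}a_j\le C\sqrt\eta\,H\log L+CH^{1/4}H_*^{3/4}\le C\Big(\frac1{\log L}+C_*^{-3/4}\Big)H .
\end{equation}
In particular, \eqref{range} holds for $(H,\ell_j,a_j)$ when $C_*$ and $L$ are large. If $z\in\Sigma\cap B_{4L^2/3}$, then in the coordinates of Proposition~\ref{prop:graph} we also have $\Zout\subset\cC_z$ and, by \eqref{scaled},
\begin{equation}\label{plane}
|s(x)-x_d|\le\Lambda H_*\le H/2\qquad\text{on }\cC_z .
\end{equation}

Fix a maximal $1$-separated subset $\Sigma_0$ of $\Sigma\cap B_{4L^2/3}$, and fix such coordinates at each of its points. Let $\cE$ be the event that Lemma~\ref{lem:transport} holds and that Proposition~\ref{prop:bend} holds for all $z\in\Sigma_0$, all $H$ as above and all $j<K$, both as stated and with the labels exchanged and $x_d$ reversed. This is an intersection of $O(n^2)$ likely events, so it fails with probability $O(n^{-8})$.

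\begin{lemma}\label{lem:decay}
There is a constant $c_*\in(0,1)$ such that the following holds on $\cE$. Let $z\in\Sigma_0$, let $H\in[C_*H_*,\delta L]$ be an integer, and let $h$ be the height in $\cC_z$ of a saturated optimal pair. If $|h|\le H$ on $B'_{L/2}$, then $|h|\le(1-c_*)H$ on $B'_{2H}$.
\end{lemma}

\begin{proof}
We first check that $\cD\le C\eta$ at each scale $\ell=\ell_j$ with $j<K$. For $U=P\cap\Zin$, Lemma~\ref{lem:transport} gives $\omega_1(U)\le N\tilde\rho_1(U^{2\tau})$. The graph property gives $|U^{2\tau}\setminus U|\le C\eta\ell^m$, and $(\tilde\rho_1-\rho_1)(U)\le CL^{-2}H\ell^m\le\eta\ell^m$. The same applies to $Q$.

Let $w\ceq H-h$, which is nonnegative on $B'_{L/2}$, and let $w_j\ceq\int w\varphi_{\ell_j}$. For $\psi=a_j\Psi(\cdot/\ell_j)$, the definition of $\Psi$ gives
\[
-\int h\,\Delta\psi=\int w\,\Delta\psi=a_j\ell_j^{m-2}(w_j-w_{j+1}).
\]
By \eqref{scaled} and \eqref{plane}, $g(\xi,H)\ge cHL^{-2}$. Since $H\ge C_*$ is large, the bracket in \eqref{bend} is at least
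\[
g(\xi,H)-CL^{-2}\big(w(\xi)+a_j+1\big)\ge L^{-2}\big(cH-Cw(\xi)-Ca_j\big).
\]
Insert these two facts in \eqref{bend}, use $0\le\Psi\le C\varphi$, and divide by $\rho_0(0)a_j\ell_j^{m-2}$. The last term of \eqref{bend} becomes $Ca_j^{-1}(H\ell_j^{4-m}\log n/N)^{1/2}\le Ca_j$. We arrive at
\[
w_{j+1}\ge\Big(1-C_3\frac{\ell_j^2}{L^2}\Big)w_j+cH\frac{\ell_j^2}{L^2}-Ca_j,\qquad0\le j<K,
\]
with constants that do not depend on $\lambda$ or $C_*$.

Fix $\lambda$ with $C_3\lambda^2\le1/4$. Then the factors in parentheses lie in $(0,1]$ and their product is at least $1/2$. Since $w_0\ge0$, iteration gives
\[
w_K\ge\tfrac12c\lambda^2H-C\sum_{j<K}a_j .
\]
On $B'_{2H}$ we have $|w-w_K|\le\eta(2H+\ell_K)\le3\sqrt\eta\,H$. By \eqref{sum}, taking $C_*$ and then $L$ large yields $w\ge c_*H$ on $B'_{2H}$. This is the upper bound on $h$. Exchanging the labels and reversing $x_d$ replaces $h$ by $-h$ and gives the lower bound.
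\end{proof}

We can now prove the main theorem, which we state in the original units and for exactly $n$ examples.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\gamma\in(1,2]$, $\Lambda\ge1$ and $k=1000\,d(d+1)$. There are $C,\e_0>0$, depending only on $d,\gamma,\Lambda$, such that the following holds. If $\mu\in\cM(\gamma,\Lambda)$, $n\ge3$, $0<\e\le\e_0$ and $n\e^d\ge(\log n)^k$, then with probability at least $1-n^{-2}$ every minimizer $A$ of \eqref{ATP} satisfies
\[
\Err(A)\le C\e^{\gamma/2}+C\Big(\frac{\log n}{n\,\e^{(d-1)/2}}\Big)^{1/3}.
\]
\end{theorem}

\begin{proof}
We work in the dilated Poisson model, on the event $\cE$. Let $A$ be a minimizer, and enlarge $(A^{-1/2},(A^\comp)^{-1/2})$ to a saturated optimal pair $(P,Q)$. For $0\le j\le j_*\ceq\lceil c_*^{-1}\log L\rceil$, put $R_j\ceq\frac54L^2-3jL$. Let $M_j$ be the least nonnegative number such that
\[
P\cap B_{R_j}\subset\{s\le M_j\},\qquad Q\cap B_{R_j}\subset\{s\ge-M_j\}.
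\]
Lemma~\ref{lem:coarse} gives $M_j\le\delta^5L$. Thus $H\ceq\lceil M_j+C_*H_*\rceil$ lies in $[C_*H_*,\delta L]$.

Let $j<j_*$, and let $p\in P\cap B_{R_{j+1}}$ have $s(p)>0$. There is $z\in\Sigma_0$ with $|p-z|\le M_j+1\le H$, and $\cC_z\subset B_{R_j}$. In the coordinates at $z$, Proposition~\ref{prop:graph} shows that $(\xi,h(\xi)-1)\in P$ and $(\xi,h(\xi)+1)\in Q$ for $\xi\in B'_{L/2}$. By \eqref{plane}, it follows that $|h|\le M_j+\Lambda H_*+1\le H$ on $B'_{L/2}$. Lemma~\ref{lem:decay} now gives
\[
s(p)\le p_d+\Lambda H_*\le h(p')+\Lambda H_*\le(1-c_*)H+\Lambda H_* .
\]
The same argument applies to $Q$, so $M_{j+1}\le(1-c_*)M_j+CH_*$. Hence $M\ceq M_{j_*}\le CH_*$, and $R_{j_*}\ge L^2+2$.

It remains to return to $A$. Suppose that $x\in B_{L^2}$ and $s(x)\ge M+2$. The example $\pi_0(x)$ is at distance at least $1$ from $P$, so it lies in $Q$. Enlarging an optimal pair cannot raise its score, so this example already belongs to $(A^\comp)^{-1/2}$. As $|x-\pi_0(x)|<1/2$, we get $x\notin A$. In the same way, $s(x)\le-M-2$ implies $x\in A$.

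In the original units we have shown that $\Err(A)\le CL^{-2}H_*$, and
\[
L^{-2}H_*=L^{-\gamma}+\Big(\frac{L^{d-1}\log n}n\Big)^{1/3}.
\]
For exactly $n$ examples the failure probability is $O(n^{-7})$. This is at most $n^{-2}$ when $\e_0$ is small, because $n\ge\e_0^{-d}$.
\end{proof}

\begin{corollary}\label{cor:rates}
Let $\mu\in\cM(\gamma,\Lambda)$ and let $n$ be sufficiently large in terms of $d,\gamma,\Lambda$. In each of the following cases, with probability at least $1-n^{-2}$, the stated bound holds for every minimizer $A$ of \eqref{ATP}.
\begin{enumerate}
\item[(i)] If $d<3\gamma-1$ and $\e=(\log n/n)^{2/(3\gamma+d-1)}$, then $\Err(A)\le C(\log n/n)^{\gamma/(3\gamma+d-1)}$.
\item[(ii)] If $\gamma=2$, $d\le4$ and $(\log n/n)^{2/(d+5)}\le\e\le\e_0$, then $\Err(A)\le C\e$.
\item[(iii)] If $\gamma=2$, $d\ge5$ and $((\log n)^k/n)^{1/d}\le\e\le\e_0$, then $\Err(A)\le C\e$.
\end{enumerate}
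\end{corollary}

\begin{proof}
In (i) and (ii), $n\e^d$ is at least a positive power of $n$, so Theorem~\ref{thm:main} applies in all three cases. In each case $\log n/n\le\e^{(3\gamma+d-1)/2}$, so the second term of the bound is at most the first.
\end{proof}

\section{Optimality of the Rates}\label{sec:opt}

We first show that no method improves on Corollary~\ref{cor:rates}(i). The rate and the construction are the classical ones from level set estimation \cite{Ts}. We include the argument to confirm that it stays inside our class. Let $\rho_*\ceq1/(2|B_2|)$.

\begin{theorem}\label{thm:minimax}
Let $d\ge2$ and $\gamma\in(1,2]$, and let $\Lambda$ be sufficiently large in terms of $d$. There is $c>0$ such that, for all large $n$ and every classifier $\hat A$ computed from $n$ examples,
\[
\sup_{\mu\in\cM(\gamma,\Lambda)}\mu^{\otimes n}\Big(\Err(\hat A)\ge c\,(\log n/n)^{\gamma/(3\gamma+d-1)}\Big)\ge\frac12 .
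\]
\end{theorem}

\begin{proof}
Let $\ell$ be small and $t\ceq\ell^\gamma$. Choose $M\ge c\ell^{-m}$ points $\xi_j\in B'_{1/2}$ at mutual distance at least $2\ell$. With $\varphi$ and $\chi$ as in Section~\ref{sec:conv}, set $f_0\ceq0$ and
\[
f_j(\xi)\ceq c_0t\,\varphi\Big(\frac{\xi-\xi_j}\ell\Big)\quad(1\le j\le M),\qquad G_j(x)\ceq\tfrac14\big(x_d-f_j(x')\chi(x_d/t)\big)\quad(0\le j\le M).
\]
Here $c_0=c_0(d)$ is so small that $f_j\le t$, $\Lip f_j\le1$ and $\partial_dG_j\ge1/8$. Let $\mu_j$ have densities $\rho_0=\rho_*(1+G_j)$ and $\rho_1=\rho_*(1-G_j)$ on $B_2$. The $G_j$ are uniformly Lipschitz and vanish exactly on the graphs of the $f_j$, which are uniformly bounded in $C^{1,\gamma-1}$. Hence $\mu_j\in\cM(\gamma,\Lambda)$, with Bayes classifier $\{x_d<f_j(x')\}$.

For $j\ge1$, the point $(\xi_j,f_j(\xi_j)/2)$ lies in the $j$th Bayes classifier and in none of the others. It is at distance at least $ct$ from all their boundaries. A set can therefore have error less than $ct$ for at most one of $\mu_1,\dots,\mu_M$.

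Bounding relative entropy by the $\chi^2$ divergence gives $\mathrm{KL}(\mu_j\|\mu_0)\le Ct^3\ell^m$. By Fano's inequality \cite[Chapter 2]{Tsbook}, any procedure for identifying $j$ from $n$ examples fails, for some $j$, with probability at least
\[
1-\frac{Cn\ell^{3\gamma+m}+\log2}{\log M}.
\]
This is at least $1/2$ for large $n$ if $\ell^{3\gamma+m}$ is a small enough multiple of $\log n/n$.
\end{proof}

\begin{remark}
The Bayes classifiers in this proof are also $ct$-separated in the Hausdorff distance. The lower bound thus holds for the localized Hausdorff distance used in \cite{MMS}, and it applies to the discrete variant described in Remark~\ref{rem:prev}.
\end{remark}

The remaining obstructions belong to adversarial training itself: small budgets overfit, and larger budgets are biased. Let $\mu_*$ have densities $\rho_0=\rho_*(1+x_d/4)$ and $\rho_1=\rho_*$ on $B_2$. Its Bayes classifier is $\{x_d<0\}$, and $\mu_*\in\cM(2,\Lambda)$ for some $\Lambda=\Lambda(d)$.

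\begin{theorem}\label{thm:lower}
Let $\mu=\mu_*$. There are $c,c_2,\e_0>0$, depending only on $d$, such that for all large $n$ and each $\e\le\e_0$, with probability at least $1-n^{-2}$, every minimizer $A$ of \eqref{ATP} satisfies:
\begin{enumerate}
\item[(i)] $\Err(A)\ge1/2$, if $n\e^d\le c_2\log n$;
\item[(ii)] $\Err(A)\ge c\e$, if $n\e^d\ge c_2\log n$ and $d\ge4$.
\end{enumerate}
In particular, for $d\ge4$ no budget $\e\le\e_0$ gives an error of smaller order than $(\log n/n)^{1/d}$.
\end{theorem}

\begin{proof}
It is enough to show that the conclusions are likely in the Poisson model.

(i) In the original units, let $r\ceq(c_2\log n/n)^{1/d}\ge\e$. Choose at least $cn/\log n$ disjoint balls $B(z_j,3r)$ in $B_1\cap\{x_d>1/2\}$. Consider the event that $B(z_j,r)$ contains an example $x$ labeled $1$ and $B(z_j,3r)$ contains no example labeled $0$. These events are independent, and each has probability at least $\frac12n^{-1/2}$ if $c_2$ is small. It is therefore likely that one of them occurs. In that case every minimizer contains $B(x,\e)$, since otherwise adding this ball would lower the risk.

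(ii) Use the dilated units, in which $N\ge c_2\log n$. Let $\eta>0$ be a small constant, and take $H=4$, $a=4\sqrt\eta$ and $\ell=L^2/10$. For large $L$ these satisfy \eqref{range}, and $\Zout^1\subset B_{L^2}$. Suppose that a minimizer $A$ has error less than $\eta$ in these units. Then $(A^{-1/2},(A^\comp)^{-1/2})$ is an $\eta$-graph in $\Zout$ with $h=0$.

Apply Lemma~\ref{lem:conc} to the numbers of examples with the corresponding labels in the deterministic sets $\Zin\cap\{x_d\le-\frac12+\eta\}$ and $\Zin\cap\{x_d\ge\frac12-\eta\}$. It is likely that every such pair has $\cD\le C\eta+C\ell^{-m/2}\le C\eta$. The bracket in \eqref{bend} equals $\rho_*(t+\frac12)/(4L^2)$, which is at least $cL^{-2}$ when $\psi\le1/4$. Dividing \eqref{bend} by $\ell^mL^{-2}$ gives
\[
ca\le Ca^2+CL^{2-m}.
\]
Since $m\ge3$, this is false if $\eta$ is small and $L$ is then taken large. Hence $\Err(A)\ge2\eta\e$ in the original units.
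\end{proof}

\begin{remark}
For $d\ge6$ we have $1/d<2/(d+5)$, so Theorem~\ref{thm:lower} keeps adversarial training a power of $n$ away from the rate in Theorem~\ref{thm:minimax}. That faster rate is attainable. Indeed, let $\gamma=2$, $\ell=(\log n/n)^{1/(d+5)}$, and cover $B_1$ by $O(\ell^{-d})$ balls $B(x,\ell)$. On each $B(x,2\ell)$, minimize the ordinary empirical risk over an $\ell^2$-net of half-spaces, including the two constant classifiers. One candidate differs from $A_0$ only where $|s|\le C\ell^2$. A candidate with error $t\ge C'\ell^2$ on $B(x,\ell)$ differs from $A_0$ in $B(x,2\ell)$ on a set of volume $v\ge c\min\{t,\ell\}\ell^{m}$, and so has excess risk at least $cv^2\ell^{-m}$. For large $C'$ this exceeds the sampling error $C\sqrt{v\log n/n}$ and the excess risk $C\ell^{m+4}$ of the first candidate. Lemma~\ref{lem:conc} and a union bound over the polynomially many candidates therefore give error $O(\ell^2)$ with high probability.
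\end{remark}

\section{Conclusion}

We have determined, up to logarithms, the sample size at which Euclidean adversarial training reaches the $O(\e)$ accuracy of the population problem. In dimensions two to four the answer is sharp up to constants, and the adversary alone turns empirical risk minimization over all sets into a minimax optimal estimator of the Bayes boundary. From dimension six on, the budget needed to prevent memorization causes a bias larger than the minimax rate.

Several questions remain. The exponent $k$ was chosen for convenience, and we do not know whether $n\e^d\ge C\log n$ suffices for $d\ge5$. We have not tracked how the constants depend on the dimension. The cancellation in Proposition~\ref{prop:bend} comes from the rotational symmetry of the Euclidean ball, and $\ell^\infty$ attacks may have different exponents. Finally, the upper bound does not cover the variant in which the adversary is confined to the sample, because there a single new point can change the optimal value by more than one.

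\section{Appendix}

\subsection{Concentration for Poisson Samples}

For completeness we prove the standard estimate used above.

\begin{lemma}\label{lem:conc}
Let $\omega$ be a Poisson process with total intensity at most $M$, where $M\ge1$. Let $f$ be a measurable function of finite configurations that changes by at most one when a point is added. Then, for a universal constant $C$,
\[
\E\,e^{t(f(\omega)-\E f(\omega))}\le e^{Ct^2M}\qquad\text{for }|t|\le2 .
\]
If $M\ge\log n$, then $|f(\omega)-\E f(\omega)|\le(C+10)\sqrt{M\log n}$ with probability at least $1-2n^{-10}$.
\end{lemma}

\begin{proof}
Write $\omega$ as the sum of $\lceil M\rceil$ independent Poisson processes, each with total intensity at most one, and let $Y_j$ be the number of points in the $j$th. Reveal the processes one at a time. The martingale differences of $f$ satisfy $|D_j|\le Y_j+1$, and $Y_j$ is independent of the past. Since $e^x\le1+x+x^2e^{|x|}$, the conditional expectation of $e^{tD_j}$ is at most
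\[
1+t^2\,\E\big[(Y_j+1)^2e^{2(Y_j+1)}\big]\le1+Ct^2 .
\]
Multiplying these bounds proves the first claim. The second follows from Markov's inequality with $t=\pm\sqrt{\log n/M}$.
\end{proof}

\end{document}
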